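\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\AffCone}{AffCone}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sit}[theorem]{}
\numberwithin{equation}{section}

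\begin{document}

\title{Non-anticanonical cones over cubic surfaces\\ are flexible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the affine cone over a smooth cubic surface is flexible for every ample polarization outside the anticanonical ray. Thus the special automorphism group of such a cone is infinitely transitive on the whole complement of the vertex. This answers a question of Perepechko and completes the classification of flexible cones over smooth del Pezzo surfaces of degree at least~3.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic zero and $\G_a$ is its additive group. For an affine variety $X$ over $\K$, the \emph{special automorphism group} $\SAut X$ is the group generated by all $\G_a$-actions on $X$. One calls $X$ \emph{flexible} if the velocity vectors of these actions span the tangent space at every smooth point. An action is \emph{infinitely transitive} if it is $m$-transitive for all $m$. These notions are related as follows.

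\begin{theorem}[{\cite[Theorem 0.1]{AFKKZ}}]\label{th:AFKKZ}
For an irreducible affine variety $X$ with $\dim X\ge2$, the following are equivalent:
\begin{enumerate}
\item $X$ is flexible;
\item the smooth locus of $X$ is a single $\SAut X$-orbit;
\item $\SAut X$ is infinitely transitive on the smooth locus of $X$.
\end{enumerate}
\end{theorem}

All affine cones over smooth del Pezzo surfaces of degree at least 4 are flexible \cite{AKZ,P13,PW}. Now let $Y$ be a smooth cubic surface, $H$ an ample divisor on it, and $X$ the corresponding cone. Cheltsov, Park and Won showed that $X$ has a nontrivial $\G_a$-action exactly when $H$ is not proportional to $-K_Y$ \cite{CPW16,CPW17}. For such $H$, Perepechko proved that $\SAut X$ has an open orbit \cite[Theorem 7.1]{P21}. He gave one flexible example, over the Fermat cubic, and asked which polarized cubic surfaces have a flexible cone, or at least a cone that is flexible in codimension two \cite[Question 7.3]{P21}. To our knowledge, the existence of an open orbit has remained the best general result, see the accounts in \cite{P23,KLS}. It does not by itself imply flexibility, since the complement of an open orbit may even contain a divisor \cite{Gai}.

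We show that \emph{$X$ is flexible for every smooth cubic surface $Y$ and every ample $H$ not proportional to $-K_Y$}, see Theorem~\ref{th:main}. So a cone over a smooth del Pezzo surface of degree at least 3 either is flexible or has no nontrivial $\G_a$-action, see Corollary~\ref{c:all}.

As in the earlier papers, actions on $X$ come from $H$-polar open subsets of $Y$, by the method of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}. The proof in \cite{P21} uses two types of cylinders. We use an infinite sequence of types, whose boundary curves have unbounded degree, and choose a term of the sequence according to $H$.

Section~\ref{s:crit} contains the flexibility criterion, and Section~\ref{s:cubic} fixes notation for the conic bundles on $Y$. In Section~\ref{s:stars} we find conic bundles adapted to a given polarization and a given triangle of lines. The cylinders are constructed in Section~\ref{s:cyl} and arranged into $H$-polar collections in Section~\ref{s:coll}. In Section~\ref{s:flex} we prove the main theorem and work out an example.

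\section{Flexibility criterion for affine cones}\label{s:crit}

In this section $Y$ is a smooth projective surface other than $\PP^2$, and $H$ is a very ample divisor on $Y$. Let $X=\AffCone_H(Y)$ be the cone over the embedding given by $|H|$, and let $\pi\colon X\setminus\{0\}\to Y$ be the projection. The vertex $0$ is the only singular point of $X$, so every automorphism fixes it.

\begin{definition}
Following \cite{KPZ}, we call an open subset of $Y$ \emph{$H$-polar} if it equals $Y\setminus\Supp D$ for an effective $\QQ$-divisor $D\sim_\QQ H$. Such a subset is affine.

Consider the smallest equivalence relation on $Y$ for which any two points in one orbit of a $\G_a$-action on an $H$-polar subset are equivalent. We call its equivalence classes \emph{$H$-classes}.
\end{definition}

\begin{lemma}[{\cite[Lemma 2.2]{P21}, after \cite[Lemma 1.3]{MPS}}]\label{l:lift}
If $R\subset X\setminus\{0\}$ is an $\SAut X$-orbit and $U\subset Y$ is $H$-polar, then $\pi(R)\cap U$ is stable under $\SAut U$. In other words, $\pi(R)$ is a union of $H$-classes.
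\end{lemma}

The next statement is a special case of \cite[Theorem 2.4]{P21}, see also \cite{P13,MPS}. We recall the short argument.

\begin{proposition}\label{pr:crit}
If $Y$ is a single $H$-class, then $X$ is flexible.
\end{proposition}

\begin{proof}
Let $R\subset X\setminus\{0\}$ be an $\SAut X$-orbit. It is irreducible and locally closed \cite[Section 1]{AFKKZ}, and $\pi(R)=Y$ by Lemma~\ref{l:lift}. Homotheties normalize $\SAut X$. Hence $X\setminus\{0\}$ is the union of the orbits $\lambda R$, $\lambda\in\G_m$, and the fibers of $R\to Y$ are the orbits of $\Gamma=\{\lambda\mid\lambda R=R\}$.

If $\Gamma$ were finite, the bijective morphism $R/\Gamma\to Y$ would be an isomorphism, and $R$ would be a complete surface in an affine variety. So $\Gamma$ is infinite and $\dim R=3$. Then all orbits $\lambda R$ are open, so they coincide. It remains to apply Theorem~\ref{th:AFKKZ}.
\end{proof}

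\section{Cubic surfaces}\label{s:cubic}

From now on $Y\subset\PP^3$ is a smooth cubic surface, $K$ is its canonical class, and $H$ is an ample divisor on $Y$. Then $H$ is very ample \cite[Theorem V.4.11]{Har}. We write $\equiv$ for equality in $\Pic\otimes\QQ$. The \emph{$H$-degree} of a curve is its intersection number with $H$.

A \emph{triangle} is a set of three lines forming a plane section of $Y$; the lines are allowed to be concurrent. We use the following classical facts.
\begin{itemize}
\item Each of the 27 lines belongs to five triangles. It meets ten other lines and is disjoint from sixteen.
\item A line outside a triangle meets exactly one line of this triangle.
\item For each $w\in Y$ there is a triangle containing all lines through $w$, because these lines lie in the tangent plane at $w$.
\end{itemize}

\begin{sit}\label{sit:bundle}
Let $\ell$ be a line and $\{\ell,E_i,E_i'\}$, $i=1,\ldots,5$, the triangles containing it. The class $C=-K-\ell$ defines a conic bundle with reducible fibers $E_i+E_i'$. Let
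\[\sigma\colon Y\to Z\]
be the contraction of $E_1,\ldots,E_5$. Then $Z$ is $\FF_0$ or $\FF_1$, ruled with fiber class $C$. We use the same letter for a class on $Z$ and for its pullback to $Y$. The curve $Q=\sigma(\ell)$ is smooth and rational, and
\[Q\equiv\ell+E_1+\dots+E_5,\qquad Q^2=4,\qquad Q\cdot C=2,\qquad -K_Z\equiv Q+C.\]
Put
\[S_n=\tfrac12\bigl(Q+(n-2)C\bigr),\]
so that
\[S_n\cdot C=1,\qquad S_n\cdot Q=n,\qquad S_n\cdot S_{n+2}=n.\]
On $\FF_0$ the class $S_1$ is that of the second ruling. On $\FF_1$ the class $S_0$ is that of the $(-1)$-section. We call an integer $n\ge1$ \emph{admissible} if $n$ is odd and $Z=\FF_0$, or if $n$ is even and $Z=\FF_1$. For admissible $n$ the class $S_n$ is integral and $|S_n|$ has no base points.

In the basis $\ell,C,E_1,\ldots,E_5$ we write
\begin{equation}\label{eq:H}
H\equiv b\,\ell+c\,C+\sum_{i=1}^5a_iE_i.
\end{equation}
Then
\begin{equation}\label{eq:degrees}
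H\cdot E_i=b-a_i,\quad H\cdot E_i'=b+a_i,\quad H\cdot S_0=c,\quad H\cdot(S_1-E_i)=a_i+c.
\end{equation}
\end{sit}

\section{Stars}\label{s:stars}

\begin{definition}
A line $\ell$ is \emph{$H$-regular} if in each triangle containing $\ell$ the two other lines have different $H$-degrees. For such a line we always choose the notation in \ref{sit:bundle} so that $H\cdot E_i<H\cdot E_i'$, that is, $a_i>0$ for all $i$. The \emph{star} of $\ell$ is
\[\Star(\ell)=\ell\cup E_1\cup\dots\cup E_5.\]
\end{definition}

\begin{definition}
We say that $H$ is \emph{special with axis $m$}, where $m$ is a line, if
\[H\equiv\mu\bigl(-K+a(-K-m)\bigr)\qquad\text{for some }\mu,a\in\QQ_{>0}.\]
The axis is determined by $H$, being the only line of maximal $H$-degree.
\end{definition}

We will see in Section~\ref{s:coll} that the complement of a star lies in one $H$-class. The following proposition supplies enough stars.

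\begin{proposition}\label{pr:stars}
Let $H$ be not proportional to $K$, and let $T$ be a triangle. Then either there is an $H$-regular line whose star contains no line of $T$, or $H$ is special with axis in $T$.
\end{proposition}

\begin{proof}
Let $H_0\ne0$ be the orthogonal projection of $H$ to $K^\perp$. Passing from $H$ to $H_0$ changes the degrees of all lines by the same constant. Write $T=\{m_1,m_2,m_3\}$ and $x_k=H_0\cdot m_k$, where $x_1\ge x_2\ge x_3$. Since $x_1+x_2+x_3=0$, the numbers
\[p=\tfrac32x_1,\qquad q=\tfrac12(x_2-x_3)\]
satisfy $p-q=x_1-x_2$. Hence $p\ge q\ge0$.

\smallskip
\emph{Step 1: the lines outside $T$.}
Let $\{m_1,\ell_i^+,\ell_i^-\}$, $i=1,\ldots,4$, be the other triangles containing $m_1$. The classes $e_i=\frac12(\ell_i^+-\ell_i^-)$ form an orthogonal basis of $\langle m_1,m_2,m_3\rangle^\perp$, with $e_i^2=-1$. Choose the labels so that the numbers $u_i=H_0\cdot e_i$ satisfy
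\[u_1\ge u_2\ge u_3\ge u_4\ge0.\]
We have $\ell_i^\pm\equiv\frac12(-K-m_1)\pm e_i$. A line $s\notin T$ that meets $m_k$, where $k\in\{2,3\}$, meets exactly one of $\ell_i^\pm$ for each $i$, say $\ell_i^{\varepsilon_i}$. Comparing intersection numbers gives
\begin{equation}\label{eq:s}
s\equiv\tfrac12(-K-m_k)-\tfrac12\sum_{i=1}^4\varepsilon_ie_i.
\end{equation}
Two such lines have an integral intersection number. By \eqref{eq:s}, this forces $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$ to take one value $\tau\in\{\pm1\}$ on the eight lines with $k=3$, and the value $-\tau$ on the eight lines with $k=2$. So each of the sixteen sign vectors occurs exactly once.

Fix $i$ and a sign $\eta$. One triangle containing $\ell_i^\eta$ has the other lines $m_1$ and $\ell_i^{-\eta}$, and
\[H_0\cdot(m_1-\ell_i^{-\eta})=p+\eta u_i.\]
By \eqref{eq:s}, the remaining four triangles are $\{\ell_i^\eta,s,s'\}$, where $s$ meets $m_3$, $s'$ meets $m_2$, and their sign vectors equal $\eta$ in position $i$ and are opposite elsewhere. If $\varepsilon$ is the sign vector of $s$, then
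\[H_0\cdot(s-s')=q-\sum_{j\ne i}\varepsilon_ju_j.\]
For a sign $\rho$ put
\[M_i(\rho)=\Bigl\{\sum_{j\ne i}\varepsilon_ju_j\Bigm|\varepsilon_j=\pm1,\ \prod_{j\ne i}\varepsilon_j=\rho\Bigr\}.\]
If $p+\eta u_i>0$ and $q\notin M_i(\tau\eta)$, then $\ell_i^\eta$ is $H$-regular and its star contains no line of $T$. So we may assume that
\begin{equation}\label{eq:fail}
q\in M_i(\tau\eta)\quad\text{whenever}\quad p+\eta u_i>0.
\end{equation}

\smallskip
\emph{Step 2: condition \eqref{eq:fail} implies that $(p,q;u_1,u_2,u_3,u_4)$ is a positive multiple of one of the vectors}
\begin{equation}\label{eq:list}
(1,0;0,0,0,0),\quad(1,1;1,1,1,1),\quad(0,0;1,0,0,0),\quad(0,0;1,1,1,0).
\end{equation}
Note that a signed sum of three numbers $v_1\ge v_2\ge v_3\ge0$ can vanish only if $v_1=v_2+v_3$.

\emph{Case $p>u_4$.} Here $q\in M_i(\tau)$ for all $i$, and also $q\in M_4(-\tau)$. Thus $q$ is a signed sum of $u_1,u_2,u_3$ in two ways, which differ in one sign or in all three. It follows that $u_3=0$ or $q=0$.

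If $q=0$, then $i=4,1,2$ give in turn $u_1=u_2+u_3$, $u_2=u_3+u_4$ and $u_1=u_3+u_4$, whence again $u_3=0$. So in any case $u_3=u_4=0$. Now $i=1,2$ give $q=u_2=u_1$, and $i=4$ gives $q\in\{0,\pm2q\}$. Hence $q$ and all $u_i$ vanish, which gives the first vector.

\emph{Case $p\le u_4$ and $u_4>0$.} Again $q\in M_i(\tau)$ for all $i$. Given $i$, let $v_1\ge v_2\ge v_3>0$ be the numbers $u_j$, $j\ne i$. Then $0\le q\le v_3$.

If $\tau=1$, the only element of $M_i(\tau)$ that can lie in $[0,v_3]$ is $v_1-v_2-v_3$. Then $i=1,2$ give $u_1=u_2$, and $i=4$ gives $q=-u_3<0$, a contradiction.

If $\tau=-1$, then $M_i(\tau)$ consists of the negative number $-v_1-v_2-v_3$ and the three signed sums in the chain
\[v_1+v_2-v_3\ \ge\ v_1-v_2+v_3\ \ge\ v_3\ \ge\ -v_1+v_2+v_3.\]
If $q$ is one of the first two, then $q=v_3$ and $v_1=v_2$. So $q=-v_1+v_2+v_3$ in all cases. Taking $i=1,2,3,4$, we get
\[q=u_3+u_4-u_2=u_3+u_4-u_1=u_2+u_4-u_1=u_2+u_3-u_1.\]
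Thus all $u_i$ equal $q$. Since $q\le p\le u_4$, we obtain the second vector.

\emph{Case $p=u_4=0$.} Then $q=0$, and $u_1>0$ because $H_0\neq0$. Condition \eqref{eq:fail} for $i=1$, $\eta=1$ gives $u_2=u_3$. If $u_2>0$, then for $i=2$, $\eta=1$ it gives $u_1=u_3$. We obtain the last two vectors.

\smallskip
\emph{Step 3: the four remaining vectors.}
For the first vector, $H$ lies in the span of $m_1,m_2,m_3$, and $H\cdot m_1>H\cdot m_2=H\cdot m_3>0$. Hence $H$ is special with axis $m_1$.

For the other three vectors $p=q$, that is, $x_1=x_2$. So we may repeat Step 1 with $m_1$ and $m_2$ exchanged. This keeps $p$ and $q$. By \eqref{eq:s}, the new numbers $u_i$ are the values $\frac12|\sum_j\varepsilon_ju_j|$, where $\varepsilon$ runs through the sign vectors with product $-\tau$, taken up to a common sign. Recall that $\tau=-1$ for the second vector. The three vectors therefore turn into positive multiples of
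\[(1,1;2,0,0,0),\qquad(0,0;1,1,1,1),\qquad(0,0;3,1,1,1).\]
None of these is proportional to a vector in \eqref{eq:list}. By Step 2, condition \eqref{eq:fail} fails after the exchange, and Step 1 gives the required line.
\end{proof}

\section{Cylinders}\label{s:cyl}

By a \emph{cylinder} in $Y$ we mean an open subset isomorphic to the product of a smooth affine curve and $\A^1$. Its \emph{fibers} are the copies of $\A^1$. They are the orbits of a $\G_a$-action on it.

We keep the notation of \ref{sit:bundle}. Let $Q^\circ$ be obtained from $Q$ by deleting the points $\sigma(E_i)$ and the two ramification points of the double cover $Q\to\PP^1$ induced by the ruling.

\begin{lemma}\label{l:sections}
Let $n$ be admissible.
\begin{enumerate}
\item For each $z\in Q^\circ$ there is a unique divisor $S_n(z)\in|S_n|$ that cuts out $nz$ on $Q$. It is a section of the ruling.
\item A given point of $Z$ lies on $S_n(z)$ for only finitely many $z$.
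\end{enumerate}
\end{lemma}

\begin{proof}
The class $S_n-Q$ has degree $-1$ on the fibers, so all its cohomology vanishes. Restriction to $Q$ thus identifies $H^0(Z,S_n)$ with the space of binary forms of degree $n$. The divisor $S_n(z)$ corresponds to the $n$-th power of a linear form vanishing at $z$. It contains no fiber, because no fiber meets $Q$ at $z$ alone. As $S_n\cdot C=1$, it is a section.

Since $|S_n|$ has no base points, vanishing at a given point of $Z$ defines a hyperplane in the space of binary forms. The $n$-th powers span this space, so only finitely many of them, up to scalars, lie in the hyperplane.
\end{proof}

\begin{sit}\label{sit:fg}
Fix an admissible $n$ and a point $z\in Q^\circ$, and put
\[S=S_n(z),\qquad S'=S_{n+2}(z).\]
Both curves contain the subscheme $nz$ of $Q$, and $S\cdot S'=n$. Hence any two of the curves $Q,S,S'$ meet only at $z$. Let $C_z$ be the fiber through $z$, and let $\bar z\ne z$ be the other point of $C_z\cap Q$. By the definition of the classes $S_n$, there are rational functions $f,g$ on $Z$ with
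\begin{equation}\label{eq:fg}
\dv f=Q+(n-2)S'-nS,\qquad \dv g=C_z+S-S'.
\end{equation}
\end{sit}

\begin{proposition}\label{pr:plane}
The map $(f,g)$ is an isomorphism from $P=Z\setminus(S\cup S')$ onto $\A^2$. It sends $Q\cap P$ to the line $f=0$.
\end{proposition}

\begin{proof}
Both functions are regular on $P$. By Zariski's main theorem it suffices to prove bijectivity. From \eqref{eq:fg} we find
\[\dv(f|_{C_z})=\bar z-z,\qquad\dv(g|_Q)=\bar z-z.\]
The zero set of $g$ in $P$ is $C_z\setminus\{z\}$. By the first equality, $f$ maps it bijectively onto $\A^1$.

Let $y$ be an affine coordinate on the base of the ruling with its pole at $C_z$. On every other fiber, $g$ has a simple zero on $S$ and a simple pole on $S'$. So $(y,g)$ identifies $P\setminus C_z$ with $\A^1\times\G_m$. By the second equality, $Q\setminus\{z,\bar z\}$ is the graph $y=\psi(g)$ of a Laurent polynomial. This graph is the divisor of $f$ on $P\setminus C_z$. Therefore
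\[f=\lambda g^k\bigl(y-\psi(g)\bigr)\]
for some $\lambda\in\K^*$ and some integer $k$, and $(f,g)$ maps $P\setminus C_z$ bijectively onto $\A^1\times\G_m$.
\end{proof}

\begin{sit}\label{sit:cyl}
The curves $S,S'$ avoid the points $\sigma(E_i)$, so we regard them as curves on $Y$. By Proposition~\ref{pr:plane},
\[U_n(z)=Y\setminus(\ell\cup E_1\cup\dots\cup E_5\cup S\cup S')\cong\G_m\times\A^1\]
is a cylinder with coordinate ring $\K[f^{\pm1},g]$. Its fibers are the level sets of $f$.
\end{sit}

\begin{remark}
For $n=2$ the level sets of $f$ form the pencil spanned by a plane conic and a double tangent line, which is used in \cite{KPZ,P13,P21}. We were led to the sequence of pairs $(S_n,S_{n+2})$ by the mutations of the Kronecker quiver and by the cluster description of cubic surfaces, cf.\ \cite{FG,GHK}; no cluster theory enters the proofs. For other families of $\A^1$-fibrations on complements of smooth rational curves, see \cite{Dub}.
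\end{remark}

\section{Collections}\label{s:coll}

For an admissible $n$ consider the collection of cylinders
\[\mathcal U_n=\{U_n(z)\mid z\in Q^\circ\}.\]

\begin{lemma}\label{l:polar}
Let $\ell$ be $H$-regular. Then $\mathcal U_n$ consists of $H$-polar cylinders for some admissible $n\ne2$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\QQ$ satisfy $(n-2)\alpha+n\beta=2c$, and put $\theta=\frac12(\alpha+\beta)$. Then $\alpha S+\beta S'\equiv\theta Q+cC$, so \eqref{eq:H} becomes
\begin{equation}\label{eq:D}
H\equiv\alpha S+\beta S'+(b-\theta)\ell+\sum_{i=1}^5(a_i-\theta)E_i.
\end{equation}
By \eqref{eq:degrees} we have $b>a_i$. It is thus enough to arrange that $\alpha,\beta>0$ and $\theta<a_i$ for all $i$.

If $c>0$, take $\alpha=\beta=\theta=c/(n-1)$. Since all $a_i$ are positive, this works for every large admissible $n$.

If $c\le0$, then $Z=\FF_0$, because on $\FF_1$ the class $S_0$ is effective and $c=H\cdot S_0>0$. On $\FF_0$ there is a member of $|S_1|$ through $\sigma(E_i)$, so $a_i+c=H\cdot(S_1-E_i)>0$. Take $n=1$, a rational $\beta$ with $0<\beta<\min_i(a_i+c)$, and $\alpha=\beta-2c>0$. Then $\theta=\beta-c<a_i$.
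\end{proof}

\begin{proposition}\label{pr:regular}
If $\ell$ is $H$-regular, then $Y\setminus\Star(\ell)$ lies in one $H$-class.
\end{proposition}

\begin{proof}
Choose $n$ as in Lemma~\ref{l:polar}, and let $w\in Y\setminus\Star(\ell)\cong Z\setminus Q$. By Lemma~\ref{l:sections}, $w\in U_n(z)$ for some $z\in Q^\circ$. Let $F$ be the fiber of $U_n(z)$ through $w$, and let $\overline F$ be its closure in $Z$.

The function $f$ defines a morphism $Z\setminus\{z\}\to\PP^1$. Since $n\ne2$, this morphism takes only the values $0$ and $\infty$ on $Q\cup S\cup S'$. On $F$ it equals a constant in $\K^*$. As $F$ is not complete, it follows that $z\in\overline F$.

Take another point $z'\in Q^\circ$, and let $f'$ be the projection of the cylinder $U_n(z')$. The curves $S_n(z')$ and $S_{n+2}(z')$ do not pass through $z$. So $\overline F$ differs from both of them, and $f'$ is a local equation of $Q$ at $z$. Hence $f'$ is not constant on $\overline F$, and $F$ meets all but finitely many fibers of $U_n(z')$.

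Thus the $H$-class of $w$ contains a nonempty open subset of $Y$. Since $Y$ is irreducible, only one class has this property.
\end{proof}

For special polarizations we also need to move points along the lines of a star. To do so we use a polar subset that is larger than a cylinder. Polar Danielewski surfaces play a similar role in \cite{KLS}.

\begin{proposition}\label{pr:special}
Let $H$ be special with axis $m$, and let $\ell$ be a line disjoint from $m$. Then $\ell$ is $H$-regular, and each of the curves $E_i\setminus\ell$ lies in one $H$-class.
\end{proposition}

\begin{proof}
Write $H\equiv\mu(-K+aB)$, where $B=-K-m$. In each triangle containing $\ell$ exactly one line meets $m$; call it $E_i$. Then $B\cdot E_i=0$ and $B\cdot E_i'=1$. So $\ell$ is $H$-regular, and $E_1,\ldots,E_5$ are the other lines of its star.

The class $B$ comes from $Z$ and satisfies $B\cdot C=B\cdot Q=1$. Hence $B\equiv S_1$ and $Z=\FF_0$. Choose the odd number $n\ge1$ with $n-1\le2/a<n+1$, and put
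\[\alpha=\tfrac12a(n+1)-1>0,\qquad\beta=1-\tfrac12a(n-1)\ge0.\]
Then $\alpha S_n+\beta S_{n+2}\equiv C+aS_1$. Fix $z\in Q^\circ$ and use the notation of \ref{sit:fg}. Since $-K\equiv\ell+C$, we have
\[H\equiv\mu D,\qquad\text{where}\quad D=\ell+\alpha S+\beta S'.\]
So $U=Y\setminus\Supp D$ is $H$-polar. It contains $U_n(z)$ and all the curves $E_i\setminus\ell$. On $Y$,
\[\dv f=\ell+E_1+\dots+E_5+(n-2)S'-nS.\]
Therefore $f$ is regular on $U$; for $n=1$ this holds because $\beta=1$.

By Proposition~\ref{pr:plane}, the divisor of $df\wedge dg$ on $Z$ is supported on $S\cup S'$. Its class is $-Q-C$, and the classes of $S,S'$ are independent. So this divisor is $(n-3)S'-(n-1)S$. Pulling the form back to $Y$ adds $E_1+\dots+E_5$. Hence the form $\omega=f^{-1}df\wedge dg$ has on $Y$ the divisor
\[\dv\omega=S-S'-\ell.\]
In particular, the bivector field $\omega^{-1}$ is regular on $U$, and it has no zeros on $E_i\setminus\ell$.

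Consider the locally nilpotent derivation $\delta=f\,\partial/\partial g$ of $\K[f^{\pm1},g]$. Up to sign, it is the contraction of $\omega^{-1}$ with $df$. So it is regular on $U$, and it restricts to a locally nilpotent derivation of $\K[U]\subset\K[f^{\pm1},g]$. The resulting $\G_a$-action on $U$ preserves $f$, hence also the component $E_i\setminus\ell\cong\A^1$ of its zero set. Along this smooth curve $f$ is a local equation, so $df$ and $\delta$ have no zeros there. Thus $E_i\setminus\ell$ is an orbit.
\end{proof}

\section{Flexibility}\label{s:flex}

\begin{theorem}\label{th:main}
Let $Y$ be a smooth cubic surface and $H$ an ample divisor on $Y$ that is not proportional to $-K_Y$. Then the cone $X=\AffCone_H(Y)$ is flexible. Equivalently, $\SAut X$ is infinitely transitive on $X\setminus\{0\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:crit}, we have to show that $Y$ is a single $H$-class. An $H$-regular line exists by Propositions~\ref{pr:stars} and~\ref{pr:special}. By Proposition~\ref{pr:regular} and the irreducibility of $Y$, there is one $H$-class $\Omega$ that contains $Y\setminus\Star(\ell)$ for all $H$-regular lines $\ell$.

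Let $w\in Y$, and let $T$ be a triangle containing all lines through $w$. Unless $H$ is special with axis in $T$, Proposition~\ref{pr:stars} gives a star containing no line of $T$. This star misses $w$, so $w\in\Omega$. In particular, $\Omega=Y$ if $H$ is not special.

Suppose now that $H$ is special with axis $m$. Let $\ell$ be any line disjoint from $m$; it is $H$-regular by Proposition~\ref{pr:special}. A general point of $E_i$ lies on no other line, and the triangle $\{\ell,E_i,E_i'\}$ does not contain $m$. By the previous paragraph, such a point belongs to $\Omega$. Proposition~\ref{pr:special} then gives $E_i\setminus\ell\subset\Omega$ for all $i$, and so $Y\setminus\ell\subset\Omega$. A point outside $\Omega$ would thus lie on all sixteen lines disjoint from $m$. But at most three lines pass through a point, so $\Omega=Y$.
\end{proof}

\begin{corollary}\label{c:all}
Let $Y$ be a smooth del Pezzo surface of degree at least $3$ and $H$ a very ample divisor on it. If $Y$ has degree $3$ and $H$ is proportional to $-K_Y$, then $\AffCone_H(Y)$ has no nontrivial $\G_a$-action. In all other cases it is flexible.
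\end{corollary}

\begin{proof}
The first assertion is \cite[Corollary 1.8]{CPW16}. The second is Theorem~\ref{th:main} in degree 3, and is proved in \cite{AKZ,P13,PW} in higher degrees.
\end{proof}

The following example shows how the cylinders degenerate as $H$ approaches the anticanonical ray.

\begin{example}
Let $H$ be proportional to $-K+tE$, where $E$ is a line and $0<t<1$. Any line $\ell$ disjoint from $E$ is $H$-regular, and $E_1,\ldots,E_5$ are the lines that meet $\ell$ but not $E$. Contracting them together with $E$ gives $\PP^2$, where $\ell$ becomes a conic and $E$ a point outside this conic. The curve $S_{2k}(z)$ becomes the plane curve of degree $k$ that has multiplicity $k-1$ at this point and meets the conic only at $z$.

Here $E\equiv S_0$, so
\[-K+tE\equiv\bigl(1+\tfrac t2\bigr)\ell+(1-t)C+\tfrac t2\sum_{i=1}^5E_i.\]
Every representation of this class by the boundary curves of $U_{2k}(z)$ has the form \eqref{eq:D}. For $\alpha,\beta>0$ the infimum of $\theta$ is $(1-t)/2k$. Hence $U_{2k}(z)$ is $H$-polar exactly when $k>1/t-1$. For each such $k$, the collection $\mathcal U_{2k}$ covers the whole line $E$. The least such $k$ tends to infinity as $t\to0$.
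\end{example}

In degrees 2 and 1 an open orbit is known to exist for many polarizations \cite{KP,P23}. Our construction uses the line in the class $-K-C$, and this class is no longer effective in those degrees.

\begin{question}
Let $X$ be an affine cone over a smooth del Pezzo surface of degree $2$ or $1$ such that $\SAut X$ has an open orbit. Must $X$ be flexible?
\end{question}

\end{document}
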